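\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{defis}[theorem]{Definitions}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\par\vspace{0.4cm}}
\newcommand{\step}[1]{\par\smallskip{\noindent\it #1}\\}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Identification of a coupled cell network from the signal of one cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coupled cell network is a system $\dot x=f(x)$ whose components interact along
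the arrows of a directed graph $G$. For a given network, observing one cell
generically reveals the behaviour of the others. In this paper, $G$, $f$ and the
number of cells are unknown. We show that scalar signals recorded in one cell,
without any excitation, generically determine all three, up to relabelling and
local changes of coordinates inside each cell: the true network is the unique
simplest one which explains the signals. For general couplings, this holds for
almost all graphs. For pairwise couplings between cells of equal dimension, we
characterise the graphs for which it holds. They include every strongly connected
graph with at least three cells. For polynomial couplings of large degree, an
arbitrarily short record of a single trajectory is sufficient.
\end{abstract}

\section{Introduction}

{\noindent\bf Networks with one sensor.}\\
Let $G$ be a directed graph with cells $1,\ldots,N$. The state of the cell $i$ is
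$x_i\in X_i=\RR^{d_i}$, and $X=\prod X_i$ has dimension $d$. For a set $I$ of
cells, we write $x_I=(x_i)_{i\in I}$ and $d_I=\sum_{i\in I}d_i$. Upper indices
denote the scalar coordinates $x^1,\ldots,x^d$. The set $I_i$ of the \emph{direct
inputs} of $i$ consists of the cells $j$ such that $j\to i$ is an arrow. All our
graphs are self-dependent, that is $i\in I_i$. We consider the spaces of
\emph{general} and of \emph{pairwise} couplings
\begin{align*}
\Cc_G&=\{f\in\Cc^\infty(X,\RR^d)~,~f_i\text{ depends only on }x_{I_i}\},\\
\Pc_G&=\{f\in\Cc^\infty(X,\RR^d)~,~f_i(x)=\textstyle\sum_{j\in I_i}f_{ij}(x_i,x_j)\}.
\end{align*}
They are Fr\'echet spaces for the $\Cc^\infty$ convergence on compact sets. A
subset is \emph{generic} if its complement is meagre.

We assume that $G$ has an \emph{observation cell} $o$, that is a cell which can be
reached from any other one by following the arrows, and that $x^1$ is a coordinate
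of $o$. The \emph{signal} of a solution of
\begin{equation}\label{eq}
\dot x(t)=f(x(t))
\end{equation}
is the function $x^1(t)$. We compare \eqref{eq} with other \emph{observed
networks} $(\tilde G,g,h)$. Here $\tilde G$ is a self-dependent graph with its own
cells and dimensions, $g\in\Cc_{\tilde G}$, and $h$ is any smooth real function of
the state of one cell $\tilde o$. The signal of a solution of $\dot y=g(y)$ is
$h(y(t))$. Objects related to this second network carry a tilde.

\begin{defis}
$~$

The graph $G$ has \emph{nested inputs} if $I_k\subset I_i$ for some cells
$k\neq i$.

Two distinct cells are \emph{neighbours} if an arrow joins them, in either
direction. Two cells $k$ and $l$ form a \emph{hanging pair} if $k$ is the only
neighbour of $l$ and $I_k\subset\{k,l\}$.

The \emph{complexity} of a network is the list of the numbers $n_i=d_{I_i}$,
sorted in non-increasing order and completed with zeros. Complexities are compared
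lexicographically.
\end{defis}

\noindent Let us make three remarks on these notions.\\
1) Directed rings with $N\geq3$ have no nested inputs. Neither have undirected
graphs without triangles and with minimal degree at least two, such as square
lattices. Among all graphs with $N$ cells, the proportion having nested inputs is
at most $N^2(3/4)^{N-2}$.\\
2) A hanging pair receives no arrow from the other cells. Thus a strongly
connected graph with $N\geq3$ has no hanging pair.\\
3) The complexity lists the numbers of variables of the functions $f_i$. A network
whose numbers $\tilde n_j$ are all smaller than $\max n_i$ has lower complexity
than $G$, however many cells it has.

\vspace{3mm}

{\noindent\bf From observation to identification.}\\
Joly \cite{Joly} proved that, for generic $f$, an observation cell detects the
oscillations and the stabilisation of the whole network and distinguishes its
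trajectories. For networks with symmetries, related questions are studied in
\cite{GRW}, \cite{Stewart} and \cite{JP}. See also \cite{BS} for the
reconstruction of hidden trajectories. These works concern the solutions of a
given network. However, the reason given in \cite{Joly} for seeking generic
results is that the interactions are usually unknown. This leads to the following
question.

\smallskip
\noindent{\it Identification problem.}\\
Do the signals of one cell determine the number of hidden cells, the graph and the
interactions?
\smallskip

Embedding and realisation theorems, such as those of Takens \cite{Takens} and
Sussmann \cite{Sussmann}, recover a system up to a diffeomorphism of the whole
phase space. Such a diffeomorphism mixes the cells and erases the graph. In
control theory, the obstructions for linear networks are described in \cite{GW}.
The identifiability results of \cite{HGB} (linear case) and \cite{VH} (nonlinear
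case) assume that the graph is known and that every node is excited. Full
excitation is also used in \cite{AVHM}, for acyclic networks in continuous time.

The closest results that we know are of two kinds. Albertini and Sontag \cite{AS}
recover the weights of a recurrent neural network, with a known activation
function, from its responses to all inputs. Lachapelle et al.\ \cite{Lach} recover
latent variables and their graph by selecting the sparsest model. Their models are
stochastic and the whole state is observed, through an unknown embedding. We use a
similar principle of parsimony, but our system is deterministic and autonomous,
its nonlinearities are unknown, and only one scalar is recorded.

\vspace{3mm}

{\noindent\bf What can be identified, and among which networks.}\\
There are three obstructions. First, the signals do not see the labels or the
coordinates of the hidden cells. Secondly, $f$ has to be generic. Indeed, the
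signals of an observable linear system reveal only its characteristic polynomial.
Thirdly, the competing models have to be restricted. Taking the signal and its
first $d-1$ derivatives as local coordinates turns a generic network into
\begin{equation}\label{hub}
\dot y^1=y^2,\quad\ldots,\quad\dot y^{d-1}=y^d,\quad\dot y^d=F(y^1,\ldots,y^d),
\end{equation}
whatever $G$ is. The price is a function of $d$ variables. We therefore work in
one of the two following settings.

\begin{itemize}
\item[(A)] {\it General couplings.} The graph $G$ has no nested inputs and
$\Fc=\Cc_G$. A \emph{rival} is any observed network whose complexity is at most
that of $G$.
\item[(B)] {\it Pairwise couplings.} All the cells have the same dimension $\nu$,
the graph $G$ has no hanging pair and $\Fc=\Pc_G$. A \emph{rival} is any observed
network with pairwise couplings and at most $N$ cells, each of dimension at most
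$\nu$.
\end{itemize}
No genericity is required of a rival. A \emph{matching} is a bijection $\sigma$
from the cells of $G$ to those of the rival which preserves the dimensions and
sends $o$ to $\tilde o$. In setting (A), we also require $\sigma$ to be an
isomorphism of graphs.

\begin{defi}\label{defi-copy}
A rival is a \emph{copy} of \eqref{eq} near $p\in X$ if there are a matching
$\sigma$, an open box $V=\prod V_i$ containing $p$, and a diffeomorphism $\varphi$
from $V$ onto an open subset of $\tilde X$ such that
\begin{equation}\label{conj}
D\varphi.f=g\circ\varphi,\qquad h\circ\varphi=x^1,
\end{equation}
each $\varphi_{\sigma(i)}$ depends only on $x_i$, and
$\partial f_i/\partial x_j\neq0$ on $V$ for each arrow $j\to i$.
\end{defi}
In this case, the arrows between distinct cells on which $g$ really depends in
$\varphi(V)$ are exactly the images of those of $G$. So a copy has the true graph
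in setting (B) too, once its unused arrows are deleted.

\vspace{3mm}

{\noindent\bf Main results}\\
We say that an observed network \emph{reproduces the signals} on $U\subset X$ if,
for each solution of \eqref{eq} with $x(0)\in U$, it has a solution with the same
signal on some interval $[0,\varepsilon]$. Nothing is assumed on the way $y(0)$
and $\varepsilon>0$ depend on $x(0)$.

\begin{theorem}\label{th1}
{\bf Identification from one cell}\\
In setting (A) or (B), there is a generic subset $\Gg^{sig}$ of $\Fc$ with the
following property. If $f\in\Gg^{sig}$ and if a rival reproduces the signals on a
non-empty open set $U$, then it is a copy of \eqref{eq} near each point of a dense
open subset of $U$.
\end{theorem}

The condition on the graph in (B) is necessary, see Proposition \ref{prop-sharp}.
Since complexities are totally ordered, Theorem \ref{th1} also shows that two
generic networks without nested inputs which have the same signals have isomorphic
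graphs, with no a priori comparison of their sizes.

For polynomial networks, one short record is enough. The trajectory may be
chaotic, and it need not exist for all times. Let $\Fc^n$ be the space of the
polynomial fields in $\Fc$ of degree at most $n$.

\begin{theorem}\label{th2}
{\bf Identification from one short signal}\\
In setting (A) or (B), let $M\geq d$. There is $n_0$ such that, for $n\geq n_0$
and for Lebesgue almost every $(f,x(0))\in\Fc^n\times X$, the following holds.
Consider a rival with $\tilde d\leq M$, where $g$ and $h$ are polynomials of any
degrees. Assume that one of its solutions satisfies $h(y(t))=x^1(t)$ on a
non-empty open interval $J$. Then
\begin{itemize}
\item[(a)] for each $t_0\in J$ outside a discrete set, the rival is a copy of
\eqref{eq} near $x(t_0)$, and $y(t)=\varphi(x(t))$ for $t$ close to $t_0$.
\item[(b)] if moreover the cells are one-dimensional and $\deg g\leq n$, then
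$\varphi$ is affine. The two systems thus coincide on the whole phase space, up to
relabelling the cells and changing the origin and the unit of each variable.
\end{itemize}
\end{theorem}

One signal also suffices for smooth networks, if it is recorded while the network
stabilises. Let $e$ be a sink of $g$, that is an equilibrium whose eigenvalues
$\lambda_a$ have negative real parts. Assume that they are simple and
non-resonant: $\lambda_a\neq\gamma\cdot\lambda$ for all multi-indices with
$|\gamma|\geq2$. By Sternberg's theorem \cite{Sternberg}, a smooth local
diffeomorphism $\Psi$, with $\Psi(0)=e$ and $D\Psi(0)=Id$, conjugates the
linearised flow to the flow of $g$. A solution converging to $e$ is therefore
given for large $t$ by
\begin{equation}\label{transient}
y(t)=\Psi\Big(\sum_a e^{\lambda_at}v_a\Big),\qquad Dg(e)v_a=\lambda_av_a.
\end{equation}
We call it a \emph{regular transient} if $Dh(e).v_a\neq0$ for all $a$, that is if
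every mode is present in its signal.

\begin{theorem}\label{th3}
{\bf Identification from one transient}\\
In setting (A) or (B), there is a generic subset $\Gg^{eq}$ of $\Fc$ such that,
for any $f\in\Gg^{eq}$ and any sink $e$ of $f$, the following holds. Almost every
point of the basin of $e$ generates a regular transient. If such a transient
$x(t)$ has, for large $t$, the same signal as a regular transient $y(t)$ of a
rival, then there are a matching $\sigma$ and a local diffeomorphism $\varphi$
near $e$ such that $D\varphi.f=g\circ\varphi$, $y(t)=\varphi(x(t))$ for large $t$,
and the Taylor series of each $\varphi_{\sigma(i)}$ at $e$ depends only on $x_i$.
\end{theorem}

These are uniqueness results for exact data. We give no stability estimate and no
bound on $n_0$.

\vspace{3mm}

{\noindent\bf Organisation of the paper.}
The proofs rest on a rigidity property of Taylor series with algebraically
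independent coefficients, which are introduced in Section \ref{sect-pre}. This
property is proved in Section \ref{sect-formal}. The difficulty is that nothing is
known on how a rival depends on $f$. We nevertheless differentiate \eqref{conj}
with respect to $f$, by using derivations of the field of coefficients. This can
be seen as an infinitesimal form of the count of coefficients by which, following
Hilbert \cite{Hilbert}, one shows that most analytic functions are not
superpositions of analytic functions of fewer variables. Theorem \ref{th1} is
proved in Section \ref{sect-inv}, and Theorems \ref{th2} and \ref{th3} in Section
\ref{sect-single}. Section \ref{sect-further} deals with the sharpness of the
hypotheses, arbitrary graphs and networks with symmetries.

\section{Algebraic preliminaries}\label{sect-pre}

In this section and in Section \ref{sect-loc}, $G$ is any self-dependent graph
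with an observation cell, and $\Fc$ is $\Cc_G$ or $\Pc_G$.

\subsection{Formal networks}

Let $\kk$ be a field of characteristic zero, let $R=\kk[[x^1,\ldots,x^d]]$ and let
$K$ be its field of fractions. We write $\partial_a=\partial/\partial x^a$. The
\emph{blocks} of the cell $i$ are the set $I_i$ for general couplings, and the
sets $\{i,j\}$, $j\in I_i$, for pairwise couplings. A formal field $f\in R^d$ is
\emph{admissible} if each $f_i$ is a sum of series in $x_S$, where $S$ runs over
the blocks of $i$. By the \emph{coefficients} of $f$, we always mean those of the
monomials allowed by this condition. For $f\in\Fc$, the Taylor series $j_pf$ of
$f(p+\cdot)$ is admissible, and its truncation $j^r_pf$ belongs to $\Fc^r$.

A formal observed network consists of an admissible formal field $g$ for a graph
$\tilde G$ and of a series $h(y_{\tilde o})$ with $h(0)=0$. A \emph{morphism} from
$f$ to this network is an element $\varphi\in R^{\tilde d}$, with $\varphi(0)=0$,
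satisfying \eqref{conj}. It need not be invertible. When passing from smooth
objects to formal ones, we always move the base points to the origin and subtract
the constant term of the signal.

In both the smooth and the formal cases, we set
$$L=\sum_af^a\partial_a,\qquad H_m=L^mx^1,\qquad H=(H_0,\ldots,H_{d-1}).$$
We define $\tilde H_m=\tilde L^mh$ and
$\tilde H=(\tilde H_0,\ldots,\tilde H_{d-1})$ in the same way. The functions $H_m$
are the time derivatives of the signal. Any morphism satisfies
\begin{equation}\label{HH}
H_m=\tilde H_m\circ\varphi\qquad\text{for all }m\geq0.
\end{equation}

\begin{defi}
An admissible formal field $f$ is \emph{free} if its coefficients of positive
degree are algebraically independent over the field $\QQ(f(0))$.
\end{defi}

The next statement is a form of Lin's structural criterion \cite{Lin}.

\begin{prop}\label{prop-Kalman}
If $f$ is free, then $DH(0)$ is invertible.
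\end{prop}
\begin{demo}
The determinant of $DH(0)$ is a polynomial with integer coefficients in the
coefficients of $f$. For the field $f(0)+Ax$, the row $DH_m(0)$ is the first row
of $A^m$. It is thus enough to find one admissible matrix $A$ for which these $d$
rows are independent.

Since $o$ is an observation cell and $G$ is self-dependent, there is a tree on
$\{1,\ldots,d\}$, directed towards $1$, such that $f^b$ may depend on $x^a$ for
each of its arrows $a\to b$. Set $A_{ba}=1$ for these arrows, $A_{aa}=a$, and let
the other entries vanish. The eigenvalues of $A$ are $1,\ldots,d$. An eigenvector
for the eigenvalue $a$ is supported on the path from $a$ to $1$, where it is given
by $v^a=1$ and $v^c=v^b/(a-c)$ for each arrow $b\to c$. Its first coordinate is
not zero, and Vandermonde's determinant concludes the proof.
\end{demo}

\subsection{Derivations of the coefficients}

A derivation of $\kk$ is an additive map $\delta:\kk\to\kk$ satisfying Leibniz's
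rule. In characteristic zero, any map from a transcendence basis of $\kk$ over
$\QQ$ into $\kk$ extends to a derivation \cite[Chapter VIII, \S5]{Lang}. We let
$\delta$ act on formal series coefficient by coefficient. This action satisfies
Leibniz's rule, commutes with the partial derivatives and introduces no new
variable in a series. If $\varphi(0)=0$, then
\begin{equation}\label{chain}
\delta(u\circ\varphi)=(\delta u)\circ\varphi+
\sum_b\big((\partial_bu)\circ\varphi\big)\,\delta\varphi^b ,
\end{equation}
as one checks on monomials. If $f$ is free, its coefficients of positive degree
and a transcendence basis of $\QQ(f(0))$ are part of a transcendence basis of
$\kk$. This gives the following fact.

\begin{prop}\label{prop-deriv}
If $f$ is free, then any admissible formal field vanishing at $0$ is equal to
$\delta f$ for some derivation $\delta$ of $\kk$.
\end{prop}

\subsection{Genericity of free Taylor series}

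Let $\Gg^{sig}$ be the set of the $f\in\Fc$ such that, for each $p\in\QQ^d$, the
coefficients of $j_pf$ are algebraically independent over $\QQ$. Let $\Gg^{eq}$ be
the set of the $f\in\Fc$ such that $j_ef$ is free at each equilibrium $e$.

\begin{prop}\label{prop-gen}
The sets $\Gg^{sig}$ and $\Gg^{eq}$ are generic in $\Fc$.
\end{prop}
\begin{demo}
Let $Q$ be a non-zero polynomial on $\Fc^r$ with rational coefficients. There are
countably many pairs $(r,Q)$. The linear map $f\mapsto j^r_pf$ is continuous and
onto $\Fc^r$. So $\{f,~Q(j^r_pf)\neq0\}$ is open and dense, and $\Gg^{sig}$ is
generic.

Now assume that $Q$ involves only coefficients of positive degree, and let
$B\subset X$ be a closed ball. The fields having no equilibrium $e\in B$ with
$Q(j^r_ef)=0$ form an open set. It remains to see that this set is dense. The
algebraic set $\Sigma=\{T\in\Fc^r,~T(0)=0,~Q(T)=0\}$ is a finite union of
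submanifolds of codimension at least $d+1$. Let $f\in\Fc$ and $P\in\Fc^r$. If
$f+P$ is not in our open set, then $P=(T-j^r_ef)(\cdot-e)$ for some
$(e,T)\in X\times\Sigma$. These polynomials $P$ lie in smooth images of manifolds
of dimension less than $\dim\Fc^r$, and hence in a set of measure zero.
\end{demo}

\section{Rigidity of formal networks}\label{sect-formal}

Let $\varphi$ be a morphism. For sets of cells $S$ of $G$ and $\tilde S$ of
$\tilde G$, we consider two subspaces of the $K$-vector space with basis
$dx^1,\ldots,dx^d$. The space $E_S$ is spanned by the differentials of the
components of $x_S$, and $\tilde E_{\tilde S}$ by those of the components of
$\varphi_{\tilde S}$.

\subsection{Localisation of the blocks}\label{sect-loc}

The following proposition is the core of the paper. It says that variables which
interact in the true network interact in any network which imitates it.

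\begin{prop}\label{prop-loc}
Let $f$ be free and let $\varphi$ be a morphism from $f$ to any formal observed
network, with general or pairwise couplings. Then, for each block $S$ of $G$,
there is a block $\tilde S$ of $\tilde G$ such that
$E_S\subset\tilde E_{\tilde S}$.
\end{prop}
\begin{demo}
Let $S$ be a block of the cell $i$ for which the conclusion fails, and let $x^a$
be a coordinate of $i$. Let $\Theta$ be the space of the polynomials in $x_S$
vanishing at $0$. We construct a differential operator with coefficients in $K$
which vanishes on $\Theta$, although its symbol forbids it.

\step{Step 1: variation of the true network.}
Let $\theta\in\Theta$. By Proposition \ref{prop-deriv}, there is a derivation
$\delta$ such that $\delta f^a=\theta$ and $\delta f^b=0$ for $b\neq a$. We have
$\delta H_0=0$ and $\delta H_{m+1}=L\,\delta H_m+\theta\,\partial_aH_m$. Therefore
$$\delta H_m=P_m\theta,\qquad\text{where}\quad
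P_m\theta=\sum_{s=0}^{m-1}L^s\big(\theta\,\partial_aH_{m-1-s}\big).$$
By Proposition \ref{prop-Kalman}, there is a smallest integer $\rho$ such that
$\partial_aH_\rho\neq0$. For $m>\rho$, the operator $P_m$ is equal to
$(\partial_aH_\rho)L^{m-1-\rho}$ plus terms of lower order.

\step{Step 2: elimination of $\delta\varphi$.}
The $\tilde d+1$ vectors $(D\tilde H_m)\circ\varphi\in K^{\tilde d}$, for
$\rho<m\leq\rho+\tilde d+1$, satisfy a non-trivial relation
$\sum c_m(D\tilde H_m)\circ\varphi=0$ with $c_m\in K$. We set $P=\sum c_mP_m$.
This operator does not depend on $\theta$. Since the $P_m$ have distinct orders,
$P$ is equal to $cL^q$ plus terms of lower order, for some $c\neq0$ and $q\geq0$.
Applying $\delta$ to \eqref{HH} and using \eqref{chain}, we get
$$P\theta=\sum_mc_m\,(\delta\tilde H_m)\circ\varphi.$$
Each $\tilde H_m$ is a polynomial with integer coefficients in finitely many
series $u$, namely partial derivatives of $h$ and of the summands of $g$. Each $u$
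depends only on the variables of one block, and so does $\delta u$. Let
$$\Ac_{\tilde S}=\{u\circ\varphi~,~u\in\kk[[y_{\tilde S}]]\}.$$
By Leibniz's rule, there are finitely generated $\Ac_{\tilde S}$-submodules
$W_{\tilde S}$ of $K$, independent of $\theta$ and $\delta$, such that
\begin{equation}\label{small}
P\Theta\subset\sum_{\tilde S}W_{\tilde S},
\end{equation}
the sum being taken over the blocks of $\tilde G$.

\step{Step 3: elimination of the second network.}
For $w\in K$ and $u\in\kk[[y_{\tilde S}]]$, we have
$$\partial_b\big(w\,(u\circ\varphi)\big)=(\partial_bw)\,(u\circ\varphi)+
\sum_{b'}w\,\partial_b\varphi^{b'}\,\big((\partial_{b'}u)\circ\varphi\big).$$
Hence any differential operator with coefficients in $K$ maps a finitely generated
$\Ac_{\tilde S}$-submodule of $K$ into another one.

Since $E_S\not\subset\tilde E_{\tilde S}$, there is a vector field
$Y_{\tilde S}=\sum Y^b\partial_b$, with $Y^b\in K$, which is annihilated by all
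the forms in $\tilde E_{\tilde S}$ and has $Y^b\neq0$ for some coordinate $x^b$ of
$x_S$. By the chain rule, $Y_{\tilde S}$ vanishes on $\Ac_{\tilde S}$. For
$w\neq0$, the operator $Y_{\tilde S}-(Y_{\tilde S}w)/w$ is thus
$\Ac_{\tilde S}$-linear, and it kills $w$. By induction on the number of
generators, any finitely generated $\Ac_{\tilde S}$-submodule of $K$ is killed by
a product of operators of the form $Y_{\tilde S}-\kappa$, with $\kappa\in K$.

We kill in this way the first module in \eqref{small}, then a finitely generated
module containing the image of the second one, and so on. We obtain a product
$\Lambda$ of operators $Y_{\tilde S}-\kappa$ such that $\Lambda P$ vanishes on
$\Theta$.

\step{Step 4: conclusion.}
Write $\Lambda P=\sum_\beta b_\beta\partial^\beta$. Its principal symbol is the
product of $c\,(f\cdot\xi)^q$ and of factors $Y_{\tilde S}\cdot\xi$. None of these
factors vanishes identically on the covectors $\xi$ supported in the coordinates
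of $x_S$. So $b_\beta\neq0$ for some $\beta$ supported in these coordinates. For a
multi-index $\gamma$ with the same kind of support,
$$x^{-\gamma}\Lambda P(x^\gamma)=\sum_\beta b_\beta\,x^{-\beta}
\prod_b\gamma_b(\gamma_b-1)\cdots(\gamma_b-\beta_b+1),$$
where only such $\beta$ contribute. Products of falling factorials are linearly
independent, so the right-hand side is a non-zero polynomial in $\gamma$ with
coefficients in $K$. It cannot vanish on all of $\NN^{d_S}\setminus\{0\}$. This
contradicts Step 3.
\end{demo}

\subsection{Recovering the cells}

\begin{theorem}\label{th-formal}
{\bf Formal rigidity}\\
In setting (A) or (B), let $f$ be free and let $\varphi$ be a morphism from $f$ to
a formal rival. Then there is a matching $\sigma$ such that each
$\varphi_{\sigma(i)}$ depends only on $x_i$.
\end{theorem}

{\noindent\bf Proof in setting (A):}
\step{Step 1: the input sets coincide.}
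We number the cells of both networks so that $(n_i)$ and $(\tilde n_j)$ are
non-increasing. Let $i\leq N$ and assume that $\tilde E_{\tilde I_j}=E_{I_j}$ and
$\tilde n_j=n_j$ for all $j<i$. Then $\tilde n_i\leq n_i$, by the assumption on
the complexity. By Proposition \ref{prop-loc},
$E_{I_i}\subset\tilde E_{\tilde I_j}$ for some $j$, and $j\geq i$ because $G$ has
no nested inputs. Thus
$$n_i\leq\dim\tilde E_{\tilde I_j}\leq\tilde n_j\leq\tilde n_i\leq n_i.$$
These are equalities, and we exchange the labels $i$ and $j$ in the rival. By
induction, $\tilde E_{\tilde I_i}=E_{I_i}$ and $\tilde n_i=n_i$ for all $i\leq N$.
The assumption on the complexity then leaves no room for another cell, so
$\tilde N=N$.

\step{Step 2: $\varphi_i$ depends only on $x_i$.}
By Step 1, $\varphi_{\tilde I_i}$ depends only on $x_{I_i}$. The same holds
therefore for $\varphi_i$ and for $L\varphi_i=g_i\circ\varphi$. Let $k\in I_i$,
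$k\neq i$. There is a cell $l\in I_k\setminus I_i$. Let $x^b$ be a coordinate of
$l$, and let $T$ be the set of the indices of the coordinates of those cells in
$I_i$ which have $l$ as a direct input. For all $m\geq1$,
$$0=\partial_b^m(L\varphi_i)=\sum_{a\in T}(\partial_b^mf^a)\,\partial_a\varphi_i.$$
The square matrix $(\partial_b^mf^a(0))$, $1\leq m\leq|T|$, $a\in T$, has
algebraically independent entries, so it is invertible. Hence
$\partial_a\varphi_i=0$ for $a\in T$, and $\varphi_i$ does not depend on $x_k$.

\step{Step 3: conclusion.}
We now have $\tilde E_j\subset E_j$ for all $j$, and
$\bigoplus_{j\in\tilde I_i}\tilde E_j=\bigoplus_{j\in I_i}E_j$. This gives
$\tilde E_i=E_i$ for all $i$, and then $\tilde I_i=I_i$ and $\tilde d_i\geq d_i$.
Since $\tilde n_i=n_i$, the dimensions are equal. Finally,
$x^1=h(\varphi_{\tilde o}(x_{\tilde o}))$ forces $\tilde o=o$.
\hfill$\square$

\vspace{4mm}

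{\noindent\bf Proof in setting (B):}
By \eqref{HH} and Proposition \ref{prop-Kalman}, $D\varphi(0)$ is injective. So
the rival has exactly $N$ cells of dimension $\nu$, and $\varphi$ is invertible.
We may assume that $N\geq2$, so that each cell has a neighbour. A cell with
exactly one neighbour is called a \emph{leaf}. Since there is no hanging pair, the
neighbour $k$ of a leaf $l$ has a direct input $m\notin\{k,l\}$. In particular,
$k$ is not a leaf.

\step{Step 1: the cells which are not leaves.}
Let $i$ and $j$ be neighbours. By Proposition \ref{prop-loc} and a comparison of
dimensions, $E_{\{i,j\}}=\tilde E_{\tilde S}$ for some pair of cells $\tilde S$.
The $d\varphi^b$ form a basis. So, if $i$ has two neighbours, intersecting two
such spaces gives $E_i=\tilde E_{\sigma(i)}$ for some cell $\sigma(i)$. If $l$ is
a leaf with neighbour $k$, the pair corresponding to $\{k,l\}$ contains
$\sigma(k)$, and we call its other element $\sigma(l)$. The spaces
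$\tilde E_{\sigma(i)}$ span all the $dx^a$, so $\sigma$ is a bijection.

We relabel the rival so that $\sigma$ is the identity. A change of coordinates
inside a cell preserves the pairwise form. We may thus assume that
$\varphi_i=x_i$ if $i$ is not a leaf. For a leaf $l$ with neighbour $k$, we have
$\varphi_l=\varphi_l(x_k,x_l)$, and we must show that the matrix
$u=\partial\varphi_l/\partial x_k$ vanishes.

\step{Step 2: a factorisation for each leaf.}
Let $m\notin\{k,l\}$ be a direct input of $k$. We normalise the decomposition of
$f_k$ by $f_{km}(x_k,0)=0$, so that the coefficients of $f_{km}$ are coefficients
of $f$. We use the coordinates $y=\varphi(x)$. Then $x_k=y_k$, and $x_j$ is a
series in $(y_k,y_j)$ for each neighbour $j$ of $k$. In particular $u=u(y_k,y_l)$
and $f_{km}=F(y_k,y_m)$. The matrix $w=\partial F/\partial y_m$ is invertible at
$0$, since $\partial f_k/\partial x_m(0)$ is. From
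$$g_l=\frac{\partial\varphi_l}{\partial x_l}\,f_l+u\,f_k,$$
we get $\partial g_l/\partial y_m=u\,w$. As $g$ is pairwise, this does not depend
on $y_k$. With $\beta=u(0,\cdot)$, we obtain
\begin{equation}\label{uw}
u(y_k,y_l)\,w(y_k,y_m)=\beta(y_l)\,w(0,y_m).
\end{equation}
Taking $y_m=0$ gives $u=\beta(y_l)\alpha(y_k)$, where
$\alpha(y_k)=w(0,0)w(y_k,0)^{-1}$. In other words,
$$\frac{\partial\varphi_l}{\partial x_k}=\beta(\varphi_l)\,\alpha(x_k).$$
By induction on $r$, the coefficients of degree at most $r$ of $\varphi_l$ are
polynomials over $\QQ$ in those of $\alpha$, $\beta$ and $\varphi_l(0,\cdot)$,
which are series in $\nu$ variables. This holds for every leaf. Hence the
coefficients of degree at most $r$ of $\varphi$ lie in a field generated by
$O(r^\nu)$ elements.

\step{Step 3: conclusion.}
Assume that $u\neq0$. Then some coefficient of $\beta$ has a non-zero row
$b\in\kk^\nu$, and \eqref{uw} gives $b\,\alpha(y_k)w(y_k,y_m)=b\,w(0,y_m)$.
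Integrating in $y_m$, we find scalar series $\Gamma$ and $\eta$ in $\nu$ variables
such that
$$b\,\alpha(x_k)\,f_{km}(x_k,x_m)=\Gamma(\varphi_m)+\eta(x_k).$$
Since $b\,\alpha(0)=b\neq0$, this equation can be solved for one component of
$f_{km}$. The coefficients of degree at most $r$ of this component thus lie in a
field generated by the coefficients of the other components and by $O(r^\nu)$
further elements. But their number is of order $r^{2\nu}$, and they are
algebraically independent over the coefficients of the other components. This is
absurd for large $r$. So $u=0$, and $\tilde o=o$ follows as in setting (A).
\hfill$\square$

\subsection{A criterion of finite order}

A matrix $B$ is \emph{adapted} to a matching $\sigma$ if its submatrices
$B_{\sigma(i),j}$ vanish for $j\neq i$. When the dimension of the rival is
bounded, freeness can be replaced by one polynomial inequality.

\begin{prop}\label{prop-Q}
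In setting (A) or (B), let $M\in\NN$. There is a non-zero polynomial $Q_M$ over
$\QQ$, in finitely many coefficients of $f$, with the following property. Let $f$
be a real admissible formal field with $Q_M(f)\neq0$. Then $f^1(0)$, $\det DH(0)$
and all the coefficients of degree one of $f$ are non-zero. Moreover, for any
morphism $\varphi$ from $f$ to a formal rival with $\tilde d\leq M$, there is a
matching to which $D\varphi(0)$ is adapted.
\end{prop}
\begin{demo}
There are finitely many choices for the graph, the dimensions and the observed
cell of the rival. Fix one of them. We regard the coefficients of $f$ as
indeterminates $\mathbf a$. Let $\mathbf z$ be indeterminates standing for the
coefficients of $g$, $h$ and $\varphi$, and for auxiliary unknowns
$z_{\sigma,a,b}$. Coefficient by coefficient, \eqref{conj} is a family of
polynomial equations in $\QQ[\mathbf a,\mathbf z]$. For each matching $\sigma$, if
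there is any, we add the equation
$$\sum z_{\sigma,a,b}\,\partial_a\varphi^b(0)=1,$$
where the sum runs over the entries which vanish in matrices adapted to $\sigma$.
It can be solved for the $z_{\sigma,a,b}$ exactly when $D\varphi(0)$ is not
adapted to $\sigma$.

Assume that these equations generate a proper ideal of
$\QQ(\mathbf a)[\mathbf z]$. The quotient by a maximal ideal containing it is a
field $\kk\supset\QQ(\mathbf a)$ in which they have a solution. The formal field
with coefficients $\mathbf a$ is free, so this contradicts Theorem
\ref{th-formal}. Hence $1$ is a finite combination of the equations. Clearing
denominators gives a non-zero polynomial in $\mathbf a$ which vanishes whenever
the system has a real solution.

Let $Q_M$ be the product of these polynomials over all the choices, of $f^1(0)$,
of $\det DH(0)$ and of the coefficients of degree one. It is not zero, by
Proposition \ref{prop-Kalman}.
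\end{demo}

\section{Generic identification from one cell}\label{sect-inv}

We come back to smooth networks. The proof of Theorem \ref{th1} uses two
propositions. The first one extracts a smooth map from the mere equality of the
signals.

\begin{prop}\label{prop-sect}
Assume that an observed network reproduces the signals on a non-empty open set
$U$.\\
(a) For each $p$ in a non-meagre subset of $U$, there is a smooth map $s$ from a
neighbourhood of $p$ to $\tilde X$ such that all the functions
$H_m-\tilde H_m\circ s$ vanish to infinite order at $p$.\\
(b) If $\tilde d=d$ and $H$ is a diffeomorphism on $U$, there is a smooth map $s$,
defined on a non-empty open subset of $U$, such that $H_m=\tilde H_m\circ s$ for
all $m$.
\end{prop}
\begin{demo}
Let $F_m(x,y)=H_m(x)-\tilde H_m(y)$, let $Z\subset U\times\tilde X$ be the set of
the common zeros of the $F_m$, and let $\pi(x,y)=x$. By assumption, $\pi(Z)=U$. We
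recall that the critical values of a smooth map form a $\sigma$-compact set of
measure zero (Sard's theorem), and hence a meagre set.

Among the submanifolds $\Sigma$ of $U\times\tilde X$ such that $\pi(Z\cap\Sigma)$
is not meagre, we choose one of minimal dimension. We may assume that it is
covered by one chart. Derivatives being taken in this chart, the sets
$$\Sigma_{m,\beta}=\{z\in\Sigma~,~\partial^\beta F_m(z)=0,~
D\partial^\beta F_m(z)\neq0\}$$
are countably many hypersurfaces of $\Sigma$. By minimality, each
$\pi(Z\cap\Sigma_{m,\beta})$ is meagre. Let $(p,q)\in Z\cap\Sigma$, where $p$ is
in none of these sets and is a regular value of $\pi_{|\Sigma}$. By induction on
$|\beta|$, all the derivatives $\partial^\beta F_m$ vanish at $(p,q)$. A local
section $x\mapsto(x,s(x))$ of $\pi_{|\Sigma}$ through $(p,q)$ gives (a).

For (b), we cover the regular points of $\tilde H$ by countably many compact balls
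$B$, near each of which $\tilde H$ is a diffeomorphism. The sets
$\pi(Z\cap(U\times B))$ are closed in $U$. They cover all the $x\in U$ such that
$H(x)$ is a regular value of $\tilde H$. By Baire's theorem, one of them has
non-empty interior. On this interior, $s=(\tilde H_{|B})^{-1}\circ H$ is smooth
and its graph lies in $Z$.
\end{demo}

\begin{prop}\label{prop-copy}
Let $s$ be a smooth map such that all the functions $H_m-\tilde H_m\circ s$ vanish
to infinite order at $p$.\\
(a) If $f^1(p)\neq0$, there is a morphism from $j_pf$ to the Taylor series of the
second network at $s(p)$.\\
(b) In setting (A) or (B), if the second network is a rival with $\tilde d\leq M$
and if $Q_M(j_pf)\neq0$, then $\tilde d=d$. If moreover $H_m=\tilde H_m\circ s$
for all $m$ on a neighbourhood of $p$, then the rival is a copy near $p$, with
$\varphi=s$.
\end{prop}
\begin{demo}
(a) We pass to Taylor series. Since $f^1(0)\neq0$, the equation
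$L\varphi=g\circ\varphi$ can be solved for $\partial_1\varphi$. By induction on
the powers of $x^1$, it has a formal solution equal to $s$ on $\{x^1=0\}$. The
series $w_m=H_m-\tilde H_m\circ\varphi$ are divisible by $x^1$ and satisfy
$Lw_m=w_{m+1}$. Assume that they are all divisible by $(x^1)^r$, with $r\geq1$,
and write $w_m=(x^1)^rv_m$. Then
$$w_{m+1}=r(x^1)^{r-1}f^1v_m+(x^1)^rLv_m$$
shows that $x^1$ divides $v_m$. Hence all the $w_m$ vanish, and $w_0=0$ means that
$\varphi$ is a morphism.

(b) By (a) and Proposition \ref{prop-Q}, a matching exists, so $\tilde d=d$. Now
assume that $H_m=\tilde H_m\circ s$ near $p$. Since $DH(p)$ is invertible, so are
$Ds$ and $(D\tilde H)\circ s$ near $p$. We have
$$D\tilde H_m(s).Ds.f=H_{m+1}=\tilde H_{m+1}\circ s=D\tilde H_m(s).g(s),$$
and thus $Ds.f=g\circ s$. So $s$ satisfies \eqref{conj}.

Let $V$ be a box around $p$ on which this holds, $s$ is a diffeomorphism and
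$Q_M(j_xf)\neq0$. By Proposition \ref{prop-Q}, $Ds(x)$ is adapted to some matching
at each $x\in V$. This matching is unique because $Ds(x)$ is invertible. The
matchings thus define a finite partition of $V$ into closed sets. Since $V$ is
connected, the same $\sigma$ works everywhere, and $s_{\sigma(i)}$ depends only on
$x_i$. The last condition of Definition \ref{defi-copy} follows from
$Q_M(j_xf)\neq0$.
\end{demo}

{\noindent\bf Proof of Theorem \ref{th1}: }
Let $f$ belong to the generic set $\Gg^{sig}$ of Proposition \ref{prop-gen}.
Consider a rival which reproduces the signals on $U$, and take $M=\tilde d$. The
open set $\{p,~Q_M(j_pf)\neq0\}$ contains $\QQ^d$. So any non-empty open subset of
$U$ contains a ball $U'$ on which $Q_M(j_pf)\neq0$ and $H$ is a diffeomorphism.
Propositions \ref{prop-sect}(a) and \ref{prop-copy}(b), applied in $U'$, give
$\tilde d=d$. Propositions \ref{prop-sect}(b) and \ref{prop-copy}(b) then show
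that the rival is a copy near some point of $U'$. The set of such points is
therefore dense in $U$, and it is open by definition.
\hfill$\square$

\vspace{3mm}

\noindent{\bf Nota Bene:} for rivals of dimension at most $M$, the proof only uses
that $Q_M(j_pf)\neq0$. At a given point $p$, this condition is open and dense and
involves finitely many derivatives of $f$.

\section{Generic identification from one trajectory}\label{sect-single}

{\noindent\bf Proof of Theorem \ref{th2}: }
Let $n_0\geq2$ be such that $Q_M$ involves only coefficients of degree at most
$n_0$, and let $n\geq n_0$. We assume that the coefficients of $f\in\Fc^n$ and the
coordinates of $x(0)$ are algebraically independent over $\QQ$, which holds almost
everywhere. Then $Q_M(j_{x(0)}f)\neq0$, so the polynomial
$\Delta(x)=Q_M(j_xf)$ is not zero.

\step{Step 1: no non-zero polynomial vanishes along $x(t)$, $t\in J$.}
Let $r\in\NN$. The Wronskian at $t=0$ of the functions $x(t)^\gamma$,
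$|\gamma|\leq r$, is a polynomial with integer coefficients in $(f,x(0))$. Take
the admissible field $f^a=\lambda_ax^a$, with $\lambda_a$ linearly independent
over $\QQ$, and the initial state $(1,\ldots,1)$. The Wronskian is then a non-zero
Vandermonde determinant. By algebraic independence, it is also non-zero for our
pair $(f,x(0))$. As $x(t)$ is analytic, the functions $x(t)^\gamma$ are linearly
independent on $J$.

\step{Step 2: proof of (a).}
Let $W$ be the complex Zariski closure of the curve $(x(t),y(t))$, $t\in J$. It is
defined over $\RR$, and it is irreducible because the curve is analytic. The
polynomials $H_m(x)-\tilde H_m(y)$ vanish on $W$. By Step 1, the projection
$\pi:W\to\mathbb C^d$ is dominant. By generic smoothness \cite[Lemma
III.10.5]{Hartshorne}, there is a non-empty Zariski open subset of $W$ on which
$W$ is smooth, $\pi$ is a submersion and $\Delta(x)\neq0$. The curve is analytic
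and Zariski dense, so it lies in this subset for all $t_0$ outside a discrete set.

Near such a point, the real points of $W$ form a manifold on which $\pi$ is a
submersion. We get a smooth real map $s$ near $x(t_0)$, with $s(x(t_0))=y(t_0)$,
whose graph lies in $W$. Thus $H_m=\tilde H_m\circ s$ for all $m$. Proposition
\ref{prop-copy}(b) shows that the rival is a copy, with $\varphi=s$. Finally,
$\varphi(x(t))$ and $y(t)$ solve the same Cauchy problem.

\step{Step 3: proof of (b).}
We relabel the cells so that $\sigma$ is the identity. A cell $l\neq o$ is a
direct input of some cell $i\neq l$. We freeze in $V$ the variables other than
$x_i$ and $x_l$, and write $f_i=\sum_{r=0}^nx_i^r\,p_r(x_l)$. The polynomial $p_r$
has degree exactly $n-r$. Hence, when $x_i$ runs over $V_i$, the functions
$f_i(x_i,\cdot)$ span all the polynomials of degree at most $n$ in $x_l$. Since
$\varphi_i'(x_i)f_i=g_i\circ\varphi$, each of them is a polynomial of degree at
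most $n$ in $y_l=\varphi_l(x_l)$. This applies to $x_l$ and to its $n$-th power,
so $x_l$ is an affine function of $y_l$.

It remains to consider $x_o=h(y_o)$. Let $\kappa\geq1$ be the degree of $h$.
Comparing the degrees in $y_o$ in $f_o=h'(y_o)g_o$, we get
$n\kappa\leq\kappa-1+n$, and so $\kappa=1$. Thus $\varphi$ is affine, and the
polynomial identities \eqref{conj} hold on all of $X$.
\hfill$\square$

\vspace{3mm}

\noindent{\bf Nota Bene:} if the degrees of $g$ and $h$ are bounded, the relations
$H_m(x(0))=\tilde H_m(y(0))$ are polynomial equations in finitely many variables,
namely $x(0)$, $y(0)$ and the coefficients of $f$, $g$ and $h$. By Hilbert's basis
theorem, finitely many of them imply the others. The network is then identified by
finitely many derivatives of one signal at one instant.

\vspace{3mm}

{\noindent\bf Proof of Theorem \ref{th3}: }
Let $f$ belong to the generic set $\Gg^{eq}$ of Proposition \ref{prop-gen}, let
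$e$ be a sink and let $A=Df(e)$. A polynomial relation over $\QQ$ between the $d$
non-leading coefficients of the characteristic polynomial of $A$ would hold for
all admissible matrices, including the diagonal ones. So there is none, and the
eigenvalues $\lambda_a$ are algebraically independent. In particular, the numbers
$\gamma\cdot\lambda$, $\gamma\in\NN^d$, are pairwise distinct.

The row $DH_m(e)$ is the first row of $A^m$. By Proposition \ref{prop-Kalman},
each eigenvector of $A$ has a non-zero first coordinate. A solution
$x(t)=\Psi(\sum e^{\lambda_at}v_a)$ as in \eqref{transient} is thus a regular
transient as soon as no $v_a$ vanishes. The map $x(0)\mapsto\sum v_a$ is a local
diffeomorphism on the basin of $e$, so this holds almost everywhere.

By Taylor's formula, the signal of a regular transient has an asymptotic expansion
in the exponentials $e^{(\gamma\cdot\lambda)t}$, and such an expansion is unique.
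Let $\Omega$ be the set of the non-zero exponents which actually occur in it. It
contains all the $\lambda_a$. By non-resonance, the $\lambda_a$ are exactly the
elements of $\Omega$ which are not sums of two or more elements of $\Omega$. So
the signal determines the eigenvalues.

If a regular transient of a rival has the same signal, we thus have $\tilde d=d$
and $y(t)=\tilde\Psi(\sum e^{\lambda_at}\tilde v_a)$. The linear isomorphism $B$
defined by $Bv_a=\tilde v_a$ commutes with complex conjugation, so it is real, and
it conjugates the linearised flows. Hence
$\varphi=\tilde\Psi\circ B\circ\Psi^{-1}$ satisfies $D\varphi.f=g\circ\varphi$ and
$\varphi(x(t))=y(t)$ for large $t$.

The function $(x^1-h\circ\varphi)\circ\Psi$ vanishes along the curve
$\sum e^{\lambda_at}v_a$. If $\sum c_\gamma z^\gamma$ is its Taylor series in the
basis $(v_a)$, its expansion along this curve is
$\sum c_\gamma e^{(\gamma\cdot\lambda)t}$. The exponents are distinct, so all the
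$c_\gamma$ vanish. The Taylor series of $\varphi$ at $e$ is therefore a morphism.
Since $j_ef$ is free, Theorem \ref{th-formal} concludes the proof.
\hfill$\square$

\section{Discussion on further results}\label{sect-further}

{\noindent\bf Sharpness of the hypotheses.}\\
For pairwise couplings, hanging pairs are exactly the obstruction to
identification.

\begin{prop}\label{prop-sharp}
Assume that all the cells have dimension $\nu$ and that $G$ has a hanging pair.
For any $f\in\Gg^{sig}\subset\Pc_G$, there is a pairwise network with the same
cells which reproduces the signals on a non-empty open set and is nowhere a copy
of \eqref{eq}.
\end{prop}
\begin{demo}
Let $k$ be the only neighbour of $l$, with $I_k\subset\{k,l\}$. If $l=o$, then
$N=2$ and we exchange the roles of $k$ and $l$. So we may assume that $l\neq o$.
The variable $x_l$ occurs only in $f_k$ and $f_l$, which depend only on
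$(x_k,x_l)$. Hence any change of variable $y_l=\psi(x_k,x_l)$ preserves both the
signal and the pairwise form.

If $k\to l$ is not an arrow, we take $\psi=x_k+x_l$. Since $f\in\Gg^{sig}$, the
new field uses $k\to l$ and all the arrows of $G$ in every open set.

If $k\to l$ is an arrow, let $x^a$ be a coordinate of $k$ and let $p$ satisfy
$f^a(p)\neq0$. Near $p$, we take $\psi$ equal to $x_l$ on $\{x^a=p^a\}$ and
constant along the trajectories of the subsystem $(x_k,x_l)$. Then $g_l=0$, and we
extend $g_k$ with a cut-off function. The new network has one arrow less than $G$.
\end{demo}

For general couplings, some condition on the graph is also needed. If a cell
receives all the others, \eqref{hub} may be less complex than $G$. If
$I_k\subset I_i$ with $i\notin\{k,o\}$, and if each cell receiving $i$ also
receives $k$, then $y_i=x_i+\psi(x_k)$ preserves $\Cc_G$ and the signal. Such
changes of coordinates are studied in \cite{GS}. We do not claim that the absence
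of nested inputs is necessary.

In Theorem \ref{th3}, some assumption on the trajectory of the rival is
unavoidable. The single cell $\dot y=-y^2$, with $h(y)=x^1(1/y)$ for small $y>0$
and $h$ constant for $y\leq0$, is smooth and has the signal $x^1(t)$ for large
$t$.

\vspace{5mm}

{\noindent\bf Arbitrary graphs.}\\
Even with nested inputs, the signals determine those input sets which are maximal
for inclusion.

\begin{prop}
Let $G$ be any self-dependent graph with an observation cell and let
$f\in\Gg^{sig}\subset\Cc_G$.\\
(a) Any observed network which reproduces the signals on a non-empty open set
satisfies $\max\tilde n_j\geq\max n_i$.\\
(b) Let $g\in\Gg^{sig}\subset\Cc_{\tilde G}$, let $h$ be a coordinate of an
observation cell of $\tilde G$, and let $\varphi$ be a diffeomorphism satisfying
\eqref{conj} on a box $V$. Then there is a bijection $I\mapsto\tilde I$ between
the maximal input sets of $G$ and of $\tilde G$ such that
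$\tilde d_{\tilde I}=d_I$ and $\varphi_{\tilde I}$ depends only on $x_I$.
\end{prop}
\begin{demo}
The points $p$ where the coefficients of $j_pf$ are algebraically independent form
a countable intersection of open sets containing $\QQ^d$, and thus a generic
subset of $X$. By Propositions \ref{prop-sect}(a) and \ref{prop-copy}(a), there is
a morphism at one of these points. Proposition \ref{prop-loc} gives (a).

In (b), both $j_pf$ and $j_{\varphi(p)}g$ are free for $p$ in a generic subset of
$V$. Applying Proposition \ref{prop-loc} to $\varphi$ and to $\varphi^{-1}$, we
see that the families $(E_{I_i})$ and $(\tilde E_{\tilde I_j})$ have the same
maximal elements. This gives a bijection, preserving the dimensions, such that
$D\varphi_{\tilde I}(p)$ involves only $dx_I$. For a given bijection, this
condition on $p$ is closed. It determines the bijection, since $D\varphi(p)$ is
invertible. We conclude by density and by the connectedness of $V$.
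\end{demo}

{\noindent\bf Networks with symmetries.}\\
In the formalism of \cite{GST}, cells and arrows have types, and multiple arrows
are allowed. Cells of the same type with isomorphic inputs share one function
$F(u,(v_\epsilon))$ of their own state $u$ and of the states $v_\epsilon$ at the
tails of their arrows. This function is invariant under permutations of arrows of
the same type. Such fields form a closed subspace $\Cc_G^{sym}$ of $\Cc_G$, where
$G$ is the underlying graph. For example, all the cells may be identical.

\begin{prop}
In setting (A), the conclusion of Theorem \ref{th1} holds for all $f$ in a generic
subset of $\Cc_G^{sym}$. The rivals need not have any symmetry.
\end{prop}
\begin{demo}
The proof of Theorem \ref{th1} only needs the coefficients of $j_pf$ to be
algebraically independent for a dense set of points $p$. We use the rational
points whose components $p_i$ are pairwise distinct. As in Proposition
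\ref{prop-gen}, it suffices to show that $f\mapsto j^r_pf$ maps $\Cc_G^{sym}$ onto
$\Fc^r$.

Let $\chi_j$ be a cut-off function equal to $1$ near $p_j$ and to $0$ near the
other components of $p$. Let $i$ be a cell and let $P(x_{I_i})$ be a polynomial
with values in $\RR^{d_i}$. For the class of the cell $i$, we set
$$F(u,(v_\epsilon))=\chi_i(u)\,P\big(u,(z_j)_{j\in I_i\setminus\{i\}}\big),
\qquad z_j=\frac1{m_j}\sum_\epsilon\chi_j(v_\epsilon)\,v_\epsilon .$$
Here $m_j$ is the number of arrows from $j$ to $i$, and the sum runs over the
arguments of dimension $d_j$. For the other classes, we set $F=0$. The resulting
field belongs to $\Cc_G^{sym}$. Near $p$, its component $i$ is $P$ and its other
components vanish. This proves the surjectivity.
\end{demo}

\end{document}
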